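\documentclass[reprint,aps,prd,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Resonance locking and finite eccentricity in spherical extreme-mass-ratio inspirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spherical inspirals around non-Kerr black holes can become eccentric at the resonance $\Omega_r/\Omega_\theta=2$. Numerical evolutions have shown jumps in eccentricity that shrink together with the integrability-breaking parameter $a_Q$. Here we treat the crossing analytically, for an arbitrary smooth self-force and small mass ratio $\eta$, and show that the excitation need not be small. For $|a_Q|\ll\eta^{3/4}$ there is a jump, of order $\eta^{1/2}$ in the integrable case. For $|a_Q|\gg\eta^{3/4}$ the outcome is decided by one sign. Either the eccentricity jumps to an explicit multiple of $|a_Q|^{1/3}$ that is independent of the self-force, or the orbit locks to the resonance for every initial phase. A locked orbit stays resonant for a radiation-reaction time, and its eccentricity tends to a nonzero limit as $a_Q$ and $\eta$ tend to zero. We find that the locking condition is met in the Johannsen black hole used in the earlier evolutions. We also construct Johannsen black holes in which an initially spherical inspiral reaches any prescribed eccentricity below one, however weakly integrability is broken.
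\end{abstract}

\maketitle

\section{Introduction}

Extreme-mass-ratio inspirals (EMRIs) are among the main gravitational-wave (GW) sources for the Laser Interferometer Space Antenna \cite{LISA}. The secondary completes a number of strong-field orbits of the order of the inverse mass ratio. A weak feature of the primary's geometry can therefore accumulate into a large change of the orbit.

Spherical orbits offer a clean setting in which to look for such changes. Around Schwarzschild \cite{AKOP} and Kerr \cite{KO,Ryan} black holes (BHs) they stay spherical under radiation reaction. The argument of Kennefick and Ori \cite{KO} requires that the radial frequency never be an even multiple of the polar one. When this fails, eccentricity can grow, as was seen in a Newtonian analogue of Kerr \cite{Euler}.

Eleni, Destounis, Apostolatos and Kokkotas \cite{EDAK} showed that spherical orbits of the Johannsen metric \cite{Joh} reach the resonance $\Omega_r/\Omega_\theta=2$. They evolved such orbits with kludge fluxes at mass ratio $\eta=\mu/M=10^{-6}$ and found jumps of eccentricity up to $e\sim10^{-3}$. With the integrability-breaking parameter $a_Q$ of Ref.~\cite{DSK}, the jumps rose to $e\sim10^{-2}$ for $a_Q=10^{-3}$ and to $e\sim10^{-1}$ for $a_Q=10^{-2}$. To our knowledge, no law for these jumps has been derived.

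Most other work on EMRI resonances concerns orbits that are already eccentric. These typically receive a transient kick \cite{FH} or spend a limited time in a resonant island \cite{ALC,Plateau,Tidal}. Prolonged trapping has been seen numerically for special initial data \cite{LW}. In Kerr, the self-force can capture at most a fraction $O(\eta^{1/2})$ of such inspirals \cite{vdM}.

This leaves two questions. \emph{What fixes the size of the excitation of a spherical orbit? Must it disappear when the mass ratio and the breaking of integrability become small?} We answer the first with explicit formulas and the second in the negative. For a transversal crossing we obtain
\begin{equation}\label{summary}
e\sim\begin{cases}
(\eta+|a_Q|)/\sqrt\eta, & |a_Q|\ll\eta^{3/4},\\
|a_Q|^{1/3}, & |a_Q|\gg\eta^{3/4},\ \alpha B>0,\\
1, & |a_Q|\gg\eta^{3/4},\ \alpha B<0.
\end{cases}
\end{equation}
Here $\alpha$ measures how fast the inspiral sweeps the frequency ratio, and $B$ how that ratio changes with eccentricity. \emph{In the last case the orbit is captured with certainty, and its eccentricity follows a curve that depends on neither $|a_Q|$ nor $\eta$.} This case occurs for the BH of Ref.~\cite{EDAK}. Within the full Johannsen family it produces eccentricities arbitrarily close to one.

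The local mechanism is classical. At small eccentricity our equations reduce to the second fundamental model of resonance \cite{HL}, whose certain capture and adiabatic jump are well known in celestial mechanics \cite{HL,BG}. The exponent $3/4$ is that of autoresonance \cite{Fried,Quillen,Kal}. Capture driven by GW emission has been studied in three-body systems \cite{Seto,Reved}, where it can also lead to $e\approx1$. In the present problem there is no third body, and the orbit is driven by its own polar motion. Our contribution is the reduction of the relativistic problem with explicit coefficients, the control of the locked phase over a radiation-reaction time under a general dissipative force, and the proof that Johannsen BHs realize it.

We use $G=c=M=1$, and momenta are per unit mass of the secondary. The letters $G$ and $c$ are then free for other uses.

\section{The metric}

With $p_t=-E$ and $p_\phi=L_z$, the Johannsen metric is given by
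\begin{equation}
\tilde\Sigma g^{\mu\nu}p_\mu p_\nu=-\frac{P^2}{\Delta}+\frac{(L_z-aE\sin^2\theta)^2}{\sin^2\theta}+mp_r^2+p_\theta^2,
\end{equation}
where $\Delta=r^2-2r+a^2$, $m=\Delta A_5$ and
\begin{align*}
\tilde\Sigma&=r^2+a^2\cos^2\theta+\epsilon_3/r,\\
P&=E(r^2+a^2)A_1-aL_zA_2.
\end{align*}
Reference \cite{EDAK} takes $A_1=1+a_{13}/r^3$, $A_2=1+a_{22}/r^2$ and $A_5=1+a_{52}/r^2$. These are the first terms of Johannsen's series in $1/r$, and our derivation allows the further terms as well.

Integrability is broken by adding
\begin{equation}
\delta g_{tt}=-\frac{\eps\tilde\Sigma}{r\mathcal D^2},\qquad \delta g_{rr}=\frac{\eps}{rm},\qquad \eps\equiv a_Q,
\end{equation}
with $\mathcal D=(r^2+a^2)A_1-a^2A_2\sin^2\theta$. In Mino time \cite{Mino}, $d\lambda=d\tau/\tilde\Sigma$, geodesics lie on the zero level of the Hamiltonian
\begin{equation}\label{Ham}
\tfrac12\tilde\Sigma(g^{\mu\nu}p_\mu p_\nu+1)=H_r+H_\theta+\eps V+O(\eps^2).
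\end{equation}
Its separable part is
\begin{align*}
2H_r&=mp_r^2-U,\qquad U=P^2/\Delta-r^2-\epsilon_3/r,\\
2H_\theta&=p_\theta^2+\frac{(L_z-aE\sin^2\theta)^2}{\sin^2\theta}+a^2\cos^2\theta.
\end{align*}
The perturbation is $\eps V=-\frac12\tilde\Sigma\,\delta g_{\mu\nu}u^\mu u^\nu$. Using $\tilde\Sigma u^r=mp_r$ and
\[
\tilde\Sigma u^t=\mathcal T\equiv(r^2+a^2)A_1P/\Delta+a(L_z-aE\sin^2\theta),
\]
we find
\begin{equation}\label{V}
V=\frac1{2r}\left(\frac{\mathcal T^2}{\mathcal D^2}-\frac{mp_r^2}{\tilde\Sigma}\right).
\end{equation}

\section{Fundamental frequencies}

For $\eps=0$ the separation constant is $\mathcal K=2H_\theta=-2H_r=Q+(L_z-aE)^2$. We label geodesics by $c=(E,L_z)$ and the radial action $J$. We use their eccentricity $e=(r_1-r_2)/(r_1+r_2)$, with $r_{1,2}$ the turning points, and their inclination $\iota=\pi/2-\theta_{\min}$ as osculating elements. Throughout, $0<\iota<\pi/2$.

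A stable spherical orbit has $J=0$ and sits at a maximum $r_0(c)$ of $U$. At $r_0$ put $U_j=U^{(j)}/j!$ and $m_j=m^{(j)}/m$. The Mino frequencies of this orbit are
\begin{equation}\label{freq}
\Upsilon_r=\sqrt{-mU_2},\qquad \Upsilon_\theta=\frac{\pi\beta\sqrt{y_+}}{2\mathsf K}.
\end{equation}
Here $\beta^2=a^2(1-E^2)$, and $y_-=\sin^2\iota<y_+$ are the roots of $\beta^2y^2-(Q+L_z^2+\beta^2)y+Q$. We write $\mathsf K$ and $\mathsf E$ for the complete elliptic integrals of modulus $\sqrt{y_-/y_+}$. The formula for $\Upsilon_\theta$ also holds for eccentric orbits. The ratio $\nu=\Upsilon_r/\Upsilon_\theta$ equals $\Omega_r/\Omega_\theta$.

We need the change of $\nu$ with the amplitude $A=(r_1-r_2)/2=r_0e+O(e^3)$ at fixed $c$. We call $B=\partial\ln\nu/\partial(A^2)|_{A=0}$ the \emph{twist}.

The radial period is $\oint dr/\sqrt{m(U-\mathcal K)}$. It equals the period of a unit-mass oscillator in the potential $-U/2$, multiplied by that oscillator's time average of $m^{-1/2}$. By the anharmonic expansion \cite{LL}, the oscillator has mean displacement $-3U_3A^2/(4U_2)$ and mean square displacement $A^2/2$. Its relative frequency shift is $A^2$ times the first two terms of Eq.~\eqref{twist} below. Meanwhile $Q$ changes by $U_2A^2$. Collecting these contributions gives
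\begin{align}\label{twist}
B={}&\frac{3U_4}{4U_2}-\frac{15U_3^2}{16U_2^2}-\frac{3m_1U_3}{8U_2}-\frac{3m_1^2}{16}+\frac{m_2}{8}\nonumber\\
&-U_2\,\partial_Q\ln\Upsilon_\theta .
\end{align}
Differentiation of Eq.~\eqref{freq} yields
\begin{equation}
\partial_Q\ln\Upsilon_\theta=\frac{1-y_-+\dfrac{\mathsf E}{\mathsf K}\,\dfrac{2y_+y_--y_+-y_-}{y_+-y_-}}{2\beta^2y_-(y_+-y_-)}.
\end{equation}

\section{Inspiral equations and initial conditions}\label{sec:eq}

We describe radiation reaction by adding $\eta\mathcal F_\mu$ to $dp_\mu/d\lambda$. As in the osculating-geodesic description of the self-force \cite{PW}, we assume that $\mathcal F_\mu$ is a smooth function of position, momentum, $\eps$ and $\eta$. It preserves the mass shell, and it is stationary, axisymmetric and reflection symmetric. It is otherwise arbitrary and may have a conservative part.

Let $q_r$ and $q_\theta$ be the angle variables of $H_r$ and $H_\theta$, measured from apoapsis and from $\theta_{\min}$. We use $\sigma=2q_\theta$ as time and denote $d/d\sigma$ by a dot. Reflection symmetry makes the equations $2\pi$-periodic in $\sigma$. Define
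\begin{equation}
\psi=q_r-2q_\theta,\qquad z=\sqrt J\,e^{-i\psi}.
\end{equation}
The coordinate $z$ is smooth at $J=0$ \cite{CV}, where
\begin{equation}\label{lin}
r-r_0+\frac{imp_r}{\Upsilon_r}=\ell ze^{-i\sigma}+O(J),\qquad \ell^2=\frac{2m}{\Upsilon_r}.
\end{equation}
In particular $e=\ell|z|/r_0$ to leading order.

We solve the mass-shell condition for the polar action $J_\theta$. The function $-J_\theta/2-J$ then generates the geodesic motion of $z$ in the time $\sigma$. Up to a function of $c$, it equals $h(J,c)+\eps V/(2\Upsilon_\theta)+O(\eps^2)$, where $h(0,c)=0$ and
\begin{equation}
\partial_Jh=\Omega\equiv\tfrac12\nu-1=\delta(c)+b(c)J+O(J^2).
\end{equation}
The \emph{resonance curve} is $\delta=0$, and on it $b=\ell^2B$.

Appendix \ref{app:nf} removes the dependence on $\sigma$ by a change of variables that moves $z$ by $O(|\eps|+\eta)$ and $c$ by $O(\eta)$. In all the regimes considered below, the result is
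\begin{equation}\label{nf}
\begin{aligned}
i\dot z&=\partial_{\bar z}H+\eta f(z,c)+O(\eta^3),\\
\dot c&=\eta\gamma(z,c)+O(\eta^3),
\end{aligned}
\end{equation}
with $H=h+\eps v(z,c)$. The functions $v,f,\gamma$ are smooth. To leading order they are the $\sigma$-averages $v_0,f_0,\gamma_0$ of the original terms at fixed $z$ and $c$. We denote these averages by angle brackets. Thus $\gamma_0$ contains the averaged rates of change of $E$ and $L_z$, and $v_0=\avg V/(2\Upsilon_\theta)$. The function $v_0$ is even in $\psi$, because $V$ is invariant under $(q_r,q_\theta)\to(-q_r,-q_\theta)$. We subtract from $v$ its value at $z=0$.

Let $c_0$ be the point where the inspiral meets the resonance curve. Inserting Eq.~\eqref{lin} and using $2\Upsilon_\theta=\Upsilon_r$ gives, at $c_0$,
\begin{equation}
v_0=g(z+\bar z)+O(J),\quad g=G/\ell,\quad f_0|_{z=0}=S/\ell,
\end{equation}
where
\begin{align}
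G&=\frac1{|U_2|}\avg{\partial_r\!\left(\frac{\mathcal T^2}{2r\mathcal D^2}\right)\cos\sigma},\label{G}\\
S&=-\frac1{\Upsilon_r}\avg{\left(\frac{m\mathcal F_r}{\Upsilon_r}+i\rho\right)e^{i\sigma}}.\label{S}
\end{align}
Both averages are taken along the resonant spherical geodesic. The term $\rho=\mathcal F_\phi\partial_{L_z}r_0-\mathcal F_t\partial_Er_0$ comes from the motion of $r_0(c)$ in Eq.~\eqref{lin}.

Let $s=\eta\sigma+\text{const}$ be the slow time, with $s=0$ at the crossing. Unless stated otherwise, the crossing is transversal:
\begin{equation}
\alpha\equiv\partial_c\delta\cdot\gamma_0|_{z=0,\,c=c_0}\ne0 .
\end{equation}
The width of the resonance layer and the natural amplitude in it are
\begin{equation}
\delta_*=\max(\eta^{1/2},|\eps|^{2/3}),\qquad z_*=(|\eps|+\eta)/\delta_* .
\end{equation}
Outside the layer no eccentricity is generated. Precisely, suppose that $|\delta|\ge\Lambda\delta_*$ between the times $s'$ and $s''$, with $\Lambda$ large, and that $z(s')=O(z_*)$. Appendix \ref{app:out} shows that, in a fixed neighborhood of $c_0$,
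\begin{equation}\label{out}
J(s'')=J(s')\exp[O(|s''-s'|)]+O(z_*^2/\Lambda).
\end{equation}

We define $e_{\rm in}$ and $e_{\rm out}$ as the eccentricities at $s=\mp s_0$, for any $s_0$ with $\delta_*\ll s_0\ll1$. We call an inspiral \emph{initially spherical} if it starts in that neighborhood, at a fixed distance from the resonance, with $e=O(|\eps|+\eta)$. This allows for the residual eccentricity of the initial data in Ref.~\cite{EDAK}. By Eq.~\eqref{out}, such an inspiral has $e_{\rm in}=o(z_*)$. Below we always let $\eps,\eta\to0$ first and $\Lambda\to\infty$ afterwards.

\section{Eccentricity excitation in integrable EMRIs}\label{sec:fast}

The integrable case belongs to the wider regime $|\eps|/\eta^{3/4}\to0$, which we treat at once. Let $e_{\rm in}=O(z_*)$, and put $z=z_*Z$ and $T=s/\sqrt\eta$. The twist and the terms $O(\eps z)$ enter the equation for $Z$ with the coefficients $z_*^2/\sqrt\eta$ and $|\eps|/\sqrt\eta$. Both tend to zero. On $|T|\le\Lambda$, Eq.~\eqref{nf} therefore becomes
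\[
i\frac{dZ}{dT}=\alpha TZ+\frac{\eps G+\eta S}{\ell(|\eps|+\eta)}+o(1).
\]
We multiply by $e^{i\alpha T^2/2}$ and integrate. The modulus of the resulting Fresnel integral tends to $\sqrt{2\pi/|\alpha|}$ as $\Lambda\to\infty$. With Eq.~\eqref{out} we obtain
\begin{equation}\label{fast}
\begin{aligned}
e_{\rm out}&=\left|e_{\rm in}+e_1\exp(i\Phi)\right|+o(z_*),\\
e_1&=\frac{|\eps G+\eta S|}{r_0}\sqrt{\frac{2\pi}{\eta|\alpha|}},
\end{aligned}
\end{equation}
where $\Phi$ is set by the orbital phases on arrival.

\emph{An initially spherical inspiral in the integrable metric thus leaves the resonance with $e_{\rm out}=(|S|/r_0)\sqrt{2\pi\eta/|\alpha|}+o(\sqrt\eta)$.} At a second crossing $e_{\rm in}\neq0$, and the jump can have either sign. Both behaviors were observed in Ref.~\cite{EDAK}.

That work found the largest integrable excitation where the two crossings merge. To see why, take $\eps=0$ and $S\ne0$, and suppose that at some instant $\delta=O(\eta^{2/3})$ and $\partial_c\delta\cdot\gamma_0|_{z=0}=O(\eta^{1/3})$. Consider the following interval of length $\xi\eta^{-2/3}$ in $\sigma$, with $\xi$ a small constant. If $|z|\le\eta^{1/3}$ throughout, then $\Omega=O(\eta^{2/3})$ and the accumulated phase $\int\Omega\,d\sigma$ is $O(\xi)$. The forcing then changes $z\exp(i\int\Omega\,d\sigma)$ by at least $\xi|S|\eta^{1/3}/(2\ell)$. So the eccentricity reaches at least a fixed multiple of $\eta^{1/3}$, which is much larger than $\eta^{1/2}$.

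\section{Eccentricity excitation in non-integrable EMRIs}\label{sec:slow}

We now assume $B\ne0$ and $G\ne0$, and take the limit
\begin{equation}\label{regime}
\eps\to0,\qquad \eta/|\eps|^{4/3}\to0,\qquad \eta\ge|\eps|^n,
\end{equation}
where $n$ is any fixed exponent. The last condition serves only to bound the remainder in Eq.~\eqref{nf}. The relevant eccentricity scale is
\begin{equation}\label{ec}
e_c=\frac{\sqrt6}{r_0}\left|\frac{a_QG}{2B}\right|^{1/3}.
\end{equation}

For $\alpha B<0$ we also define the \emph{locked track}. Let $J_*(c)$ be the solution of $\nu(J,c)=2$ that continues $J_*(c_0)=0$. Choose $\psi_*\in\{0,\pi\}$ so that $\eps GB\cos\psi_*<0$. The track $\bar c(s)$ solves
\begin{equation}\label{track}
\frac{d\bar c}{ds}=\gamma_0\big(J_*(\bar c),\psi_*,\bar c\big),\qquad \bar c(0)=c_0 .
\end{equation}
Initially $dJ_*/ds=-\alpha/b>0$. With $\sqrt{J_*}$ as independent variable the equation is smooth at $s=0$, so its solution is unique.

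We call the track \emph{regular} on $[0,s_1]$ if, for $0<s\le s_1$, its orbit is stable, eccentric and inclined, and
\begin{equation}\label{regular}
\partial_J\nu\ne0,\qquad \partial_\psi^2v_0|_{\psi_*}\ne0 .
\end{equation}
Since $B$ and $G$ are nonzero, the track is always regular up to some $s_1>0$. Neither the track nor $s_1$ depends on $|\eps|$ or $\eta$.

Our main result is the following pair of statements. They hold in the limit \eqref{regime}, uniformly in the initial orbital phases.

\emph{(i) If $\alpha B>0$, an initially spherical inspiral crosses the resonance with $e_{\rm out}=e_c[1+o(1)]$.}

\emph{(ii) If $\alpha B<0$, every inspiral with $\limsup e_{\rm in}/e_c<1$ is captured. This includes every initially spherical one. On any interval $[0,s_1]$ where the locked track is regular,}
\begin{equation}\label{lock}
c\to\bar c(s),\quad J\to J_*(\bar c(s)),\quad \frac{\Omega_r}{\Omega_\theta}=2+O(|\eps|^{1/2})
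\end{equation}
\emph{uniformly. The limiting eccentricity is positive for $s>0$, and it starts to grow as}
\begin{equation}\label{growth}
e^2=\frac{|\alpha|\,s}{|B|r_0^2}\left[1+O(\sqrt s)\right].
\end{equation}

For the proof we may assume $b>0$, $\eps>0$ and $g<0$, so that $\psi_*=0$. These signs are arranged by $(z,H)\to(\bar z,-H)$, by absorbing the sign of $\eps$ into $v$, and by $z\to-z$.

\subsection{Passage through the resonance layer}

Put $z=z_cZ$, $z_c^3=\eps|g|/(2b)$, $T=bz_c^2\sigma$ and $D=\delta/(bz_c^2)$, with $b$ and $g$ evaluated at $c_0$. For $|D|\le\Lambda$ and bounded $Z$, the scaled Hamiltonian $H/(bz_c^4)$ differs from
\begin{equation}\label{model}
\mathsf H=D|Z|^2+\tfrac12|Z|^4-2(Z+\bar Z)
\end{equation}
by $O(\eps^{1/3})$, together with its derivatives. The parameter $D$ drifts at the rate
\begin{equation}\label{rate}
\left|\frac{dD}{dT}\right|=\zeta\,[1+O(\eps^{1/3})],\quad \zeta=\eta|\alpha|\left|\frac4{B\eps^2G^2}\right|^{2/3},
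\end{equation}
and $\zeta\to0$. The remaining self-force term in $dZ/dT$ is $O(\zeta\eps^{1/3})$.

We use the averaging theorem for one degree of freedom \cite{AKN}. Over a time $O(1/\zeta)$, it implies that the area enclosed by the frozen orbit changes by $O(\zeta+\eps^{1/3})$. It applies while the frozen orbits stay in a compact family of regular closed curves and nondegenerate centers.

The phase portrait of Eq.~\eqref{model} is known \cite{HL,BG}, and we recall what is needed. Its equilibria are the real roots of $Z^3+DZ=2$. For $D>-3$ there is only a minimum. For $D<-3$ there are also a local maximum in $(-1,0)$ and a saddle at $Z=-w<-1$, where $D=-w^2-2/w$. These two merge at $D=-3$, $Z=-1$, $\mathsf H=3/2$. With $Z=-w+\varrho e^{i\varphi}$,
\[
\mathsf H-\mathsf H_{\rm saddle}=\tfrac12\varrho^2\left[(\varrho-2w\cos\varphi)^2-4/w\right].
\]
The region $\mathsf H<\mathsf H_{\rm saddle}$ contains no equilibrium other than the minimum. With $k=w^{-3/2}$, its area is
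\[
\mathcal A=4k^{-4/3}\left[(1+2k^2)\arcsin k+3k\sqrt{1-k^2}\right].
\]
At $D=-3$ the region is a cardioid of area $6\pi$. Moreover $d\mathcal A/dk=-\frac{16}3k^{-7/3}(1-k^2)\arcsin k\le0$, so $\mathcal A\ge6\pi$ for all $D\le-3$. For large positive $D$ the level curves approach circles about the origin. A circle of area $6\pi$ has $|Z|=\sqrt6$, that is, $e=e_c$.

In case (i), $D$ increases. By Eq.~\eqref{out}, at $D=-\Lambda$ the orbit encloses an area $O(1/\Lambda)$ around the local maximum. Fix a small $\xi>0$. For large $\Lambda$, conservation of area keeps the orbit as close as we wish to that maximum until $D=-3-\xi$.

In the window $|D+3|\le\xi$ we do not average. There the scaled Hamiltonian changes at the bounded rate $|Z|^2+o(1)$ per unit $D$. Hence $\mathsf H=3/2+O(\xi)$ at $D=-3+\xi$. The area of a sublevel set is continuous in the level and in $D$, so the enclosed area tends to $6\pi$ as $\xi\to0$. It is conserved from then until $D=\Lambda$. Letting $\Lambda\to\infty$ and then $\xi\to0$, and using Eq.~\eqref{out}, proves (i).

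In case (ii), $D$ decreases. At $D=\Lambda$ the orbit surrounds the minimum and encloses an area smaller than $6\pi$ by a fixed margin. Since $\mathcal A\ge6\pi$, it never approaches the separatrix. It therefore reaches $D=-\Lambda$ still surrounding the minimum, with the same area.

\subsection{The locked phase}

So far the eccentricity is only $O(\eps^{1/3})$. We must follow the orbit for a further time $O(1/\eta)$, during which Eq.~\eqref{model} no longer applies. We return to Eq.~\eqref{nf} and define
\begin{equation}
u=\sqrt{J_*(c)},\quad \omega=\sqrt{\eps u},\quad Y=\frac{J-J_*}{\omega},
\end{equation}
together with $X=(\psi,Y)$ and
\begin{equation}
\kappa=\frac{\omega}{u^2}+\frac{\eta}{\omega^2}=\sqrt{\frac{\eps}{u^3}}+\frac{\eta}{\eps u}.
\end{equation}
At the start of this phase $u\simeq z_c\sqrt\Lambda$, so the initial value of $\kappa$ is $\kappa_i=O(\Lambda^{-3/4})+o(1)$.

We work as long as $X$ is small and $c$ is near the track, and then show that both conditions persist. In this region there is a fixed $u_0>0$ such that $d(u^2)/ds$ is bounded below by a positive constant whenever $u\le u_0$. The constants in the estimates below are independent of $\eps$, $\eta$ and $\Lambda$.

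Let $F_\psi={\rm Re}(f/z)$ and $F_J=2\,{\rm Im}(\bar zf)-\partial_cJ_*\cdot\gamma$. Equation \eqref{nf} reads
\begin{align*}
\dot\psi&=\omega^{-1}\partial_YH+\eta F_\psi,\\
\dot Y&=-\omega^{-1}\partial_\psi H+\eta F_J/\omega-(\dot\omega/\omega)Y .
\end{align*}
We have omitted its remainders, whose integrated effect is $O(\eta^2\eps^{-2/3})\ll\kappa_i$. The forces $F_\psi$ and $F_J$ cannot be neglected over a time $1/\eta$. We absorb their leading parts into the energy function
\begin{align}\label{Lyap}
\mathcal E={}&\frac{H(J,\psi)-H(J_*,0)}{\omega^2}+\frac\eta\omega YF_\psi(J_*,0)\nonumber\\
&-\frac\eta{\omega^2}\int_0^\psi F_J(J_*,\psi')\,d\psi' .
\end{align}
Smoothness in $z$ gives $F_\psi,\ \partial_\psi F_\psi,\ \partial_JF_J=O(1/u)$ and $\partial_JF_\psi=O(1/u^3)$. Consequently
\begin{equation}\label{Xeq}
\begin{aligned}
\dot\psi&=\omega\,\partial_Y\mathcal E+O(\eta|X|/u),\\
\dot Y&=-\omega\,\partial_\psi\mathcal E-(\dot\omega/\omega)Y+O(\eta|X|/u).
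\end{aligned}
\end{equation}

Next we expand Eq.~\eqref{Lyap}, using $\Omega(J_*,c)=0$ and $|z|=u\sqrt{1+\omega Y/u^2}$. This gives $\mathcal E=\mathcal E_0+\mathcal E_1$, where
\[
\mathcal E_0=\tfrac12\,\partial_J\Omega(J_*,c)\,Y^2+\frac{v_0(J_*,\psi)-v_0(J_*,0)}u,
\]
and $\mathcal E_1$ and its $X$-derivatives are $O(\kappa)$. The last term of $\mathcal E_0$ is smooth in $(u,\psi,c)$ and even in $\psi$. At $u=0$ it equals $2|g|(1-\cos\psi)$. By Eq.~\eqref{regular} and continuity, $\mathcal E_0$ is comparable to $|X|^2$ along the whole track.

Since $\partial_cu=O(1/u)$, we have $\partial_c\mathcal E_0=O(|X|^2/u)$ at fixed $X$. Every term of $\mathcal E_1$ is a monomial in $\sqrt\eps$, $\eta$ and $u^{\pm1/2}$, of size $O(\kappa)$, times a smooth function of $(u,\omega/u^2,X,c)$. Hence $\partial_c\mathcal E_1=O(\kappa/u^2)$.

We now differentiate $\mathcal E$ along Eq.~\eqref{Xeq}. The Hamiltonian terms cancel. The term with $\dot\omega/\omega=O(\eta/u^2)$ contributes
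\[
-\frac{\dot\omega}\omega\left[\partial_J\Omega\,Y^2+O(\kappa)\right].
\]
Its first part is nonpositive for $u\le u_0$, because $\omega$ increases there. For $u\ge u_0$ it is $O(\eta|X|^2)$. Altogether,
\begin{equation}\label{ineq}
\frac{d\mathcal E}{ds}\le C\left(\frac{|X|^2}u+\frac\kappa{u^2}\right).
\end{equation}
For $u\le u_0$ we have $ds\le Cu\,du$. Thus $\int ds/u\le C$ and $\int\kappa\,ds/u^2\le C\kappa_i$ over the entire phase. Gronwall's inequality gives
\begin{equation}\label{bound}
|X(s)|^2\le C\left(|X_i|^2+\kappa_i\right),
\end{equation}
where $X_i$ is the initial value of $X$.

At $D=-\Lambda$ the orbit bounds a connected sublevel set of $H$ whose area in the $(J,\psi)$ plane is $O(z_c^2)$. Its area in the $X$ plane is $O(z_c^2/\omega)=O(\Lambda^{-1/4})$. Since $\mathcal E_0$ is comparable to $|X|^2$, this implies $|X_i|^2=O(\Lambda^{-1/4})+o(1)$.

The right-hand side of Eq.~\eqref{bound} is therefore arbitrarily small. It follows that $c$ obeys Eq.~\eqref{track} up to an arbitrarily small error. By uniqueness of the track, $c$ converges to $\bar c$ uniformly. Neither working condition can then fail before $s_1$. Finally $J-J_*=\omega Y=O(\sqrt\eps)$, which proves Eq.~\eqref{lock}. Equation \eqref{growth} follows from $\delta+Br_0^2e^2=O(e^4)$ on the track. This completes the proof of (ii).

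The exponent $3/4$ is sharp. For $|\eps|\ll\eta^{3/4}$, Eqs.~\eqref{out} and \eqref{fast} exclude capture for either sign of $\alpha B$.

\section{Locking around Johannsen black holes}

Locking does not require tuned parameters. Suppose that $\alpha$ changes sign along the resonance curve at a point where $B$ and $G$ are nonzero, as it generically does where two crossings merge. Then $\alpha B<0$ on one side of that point. We now give two explicit cases.

\subsection{The black hole of the numerical evolutions}

Reference \cite{EDAK} uses $a=0.85$, $a_{13}=-1.5$, $a_{22}=4$, $a_{52}=6$ and $\epsilon_3=4$.\footnote{The second parameter is printed there as $a_{12}$. Reading it as $a_{13}$ makes the quoted data $r=3.2$, $E=0.8098239$, $L_z=0.7147996$ a spherical orbit, as intended.} Table \ref{tab} evaluates our formulas on three resonant orbits of this BH. Appendix \ref{app:num} explains how to reproduce the entries.

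\begin{table}
\caption{Three resonant spherical orbits of the BH of Ref.~\cite{EDAK}. The action $J_c=6z_c^2$ corresponds to $e=e_c$. No entry depends on the self-force.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lrrr}
$r_0$ & 3.0 & 2.5 & 2.3\\ \hline
$\mathcal K$ & 1.0960 & 1.0785 & 0.9276\\
$E$ & 0.7945 & 0.7579 & 0.7386\\
$L_z$ & 0.6293 & 0.4166 & 0.3623\\
$\iota$ & 0.987 & 1.129 & 1.130\\
$\Upsilon_r$ & 2.430 & 2.122 & 1.904\\
$\Upsilon_\theta$ & 1.215 & 1.061 & 0.952\\
$U_2$ & $-0.952$ & $-1.165$ & $-1.203$\\
$U_3$ & 0.339 & 0.515 & 0.429\\
$U_4$ & $-0.188$ & $-0.317$ & $-0.049$\\
$m_1$ & 0.808 & 1.129 & 1.379\\
$m_2$ & 0.231 & 0.292 & 0.317\\
$\partial_Q\ln\Upsilon_\theta$ & 0.309 & 0.408 & 0.490\\ \hline
$B$ & 0.337 & 0.481 & 0.368\\
$G$ & 0.044 & 0.228 & 0.551\\
$e_c/|a_Q|^{1/3}$ & 0.33 & 0.61 & 0.97\\
$J_c/|a_Q|^{2/3}$ & 0.19 & 0.63 & 1.56
\end{tabular}
\end{ruledtabular}
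\end{table}

The twist is positive on all three orbits. A crossing at which $\nu$ rises through 2 is therefore of type (i). The non-integrable runs of Ref.~\cite{EDAK} start at $r_0=3.2$ and $\iota=0.97$, where $\nu=1.86$, close to the first orbit of the table.

For that orbit Eq.~\eqref{ec} gives $e_{\rm out}\simeq0.03$ at $|a_Q|=10^{-3}$ and $e_{\rm out}\simeq0.07$ at $|a_Q|=10^{-2}$. These values involve no flux model and no fit. They are consistent with the reported orders of magnitude and with the reported insensitivity to the sign of $a_Q$. The comparison is only rough, since at $\eta=10^{-6}$ Eq.~\eqref{rate} gives $\zeta\simeq3|\alpha|$ and $0.2|\alpha|$ in the two cases.

The third orbit lies on the inner branch of the resonance curve. There $\partial\nu/\partial r_0\simeq0.6$ at fixed $\iota$, and $\partial\nu/\partial\iota\simeq-3.7$ at fixed $r_0$. Hence $\alpha<0$ for every force that shrinks the orbit without lowering its inclination. These are the trends found in Ref.~\cite{EDAK}.

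\emph{In the limit \eqref{regime}, an open set of initially spherical inspirals around this BH therefore locks to the resonance.} Their eccentricity begins to grow as $e^2\simeq0.26\,(2-\nu_0)$, where $\nu_0$ is the frequency ratio of the spherical orbit with the current $E$ and $L_z$. At this crossing, $\eta=10^{-6}$ and $a_Q=10^{-3}$ already give $\zeta\simeq0.1|\alpha|$.

An earlier jump need not prevent capture. An inspiral that first crosses at $r_0=2.5$ leaves with $J=0.63|a_Q|^{2/3}$. If it crosses again at $r_0=2.3$, capture is certain unless its radial action has grown by more than a factor $2.4$ in between.

\subsection{Eccentricities arbitrarily close to one}

We now set $a_{13}=a_{22}=\epsilon_3=0$ and allow finitely many terms in Johannsen's series $A_5=1+\sum_{j\ge2}a_{5j}r^{-j}$. We assume that the self-force depends smoothly on $a$. We also assume that at $a=0$ it lies in the orbital plane, respects spherical symmetry, and removes energy and angular momentum on average.

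\emph{For every $e_*<1$ there are such an $A_5$, positive outside the horizon, a spin $a\ne0$, and an open set of initially spherical inspirals whose locked track is regular and reaches $e=e_*$.}

To show this, start with $a=0$ and write $r=p/(1+e\cos\chi)$. The function $U$ is that of Schwarzschild, so
\begin{equation}\label{nu0}
\frac1\nu=\frac1\pi\int_0^\pi\frac{d\chi}{\sqrt{A_5(r)\left[1-(6+2e\cos\chi)/p\right]}} .
\end{equation}
On the interval $(1-e_*)R/2\le r\le2R$ choose
\begin{equation}\label{design}
A_5^{-1/2}=\frac12+\varsigma\,\frac{r^2}{R^2}\left(\frac rR-1\right),
\end{equation}
with $\varsigma>0$ small and then $R$ large. Let $x=p/[R(1-e^2)]$, which depends only on $E$ up to $O(1/R)$. The $\chi$-averages of $(r/R)^2$ and $(r/R)^3$ are $x^2\sqrt{1-e^2}$ and $x^3\sqrt{1-e^2}\,(1+e^2/2)$. Therefore
\[
\frac1\nu=\frac12+\varsigma x^2\sqrt{1-e^2}\left[x\left(1+\frac{e^2}2\right)-1\right]+O(1/R).
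\]
The error bound also holds for derivatives with respect to $x$ and $e^2$. As $R\to\infty$, the resonant orbits are
\begin{equation}\label{curve}
e^2=2\left(\frac1x-1\right).
\end{equation}

Along this curve $\nu$ decreases with $e^2$ at fixed $x$, and with $x$ at fixed $e$. The first property gives $B<0$ and the first condition in Eq.~\eqref{regular}. The second gives $\alpha>0$, because loss of energy lowers $x$. The track follows Eq.~\eqref{curve} and reaches $e_*$ at some $x>2/3$, in a finite slow time.

On the way $\mathcal K\simeq p>\frac23R(1-e_*^2)$, while $L_z$ decreases without changing sign. Since $\cos^2\iota=L_z^2/\mathcal K$, the orbit stays inclined if initially $0<\cos^2\iota<(1-e_*^2)/2$.

The second condition in Eq.~\eqref{regular} requires spin. For these metrics $\mathcal T/\mathcal D=E+2rP/(\Delta\tilde\Sigma)$. The $\theta$-dependent part of Eq.~\eqref{V} is then $a^2V_2\cos^2\theta+O(a^3)$, with
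\[
V_2=-\frac{2E^2}{r^2(r-2)^2}+\frac{mp_r^2}{2r^5}.
\]
As $R\to\infty$,
\[
p^4V_2\to-2(1+e\cos\chi)^4+\tfrac12e^2\sin^2\chi\,(1+e\cos\chi)^3 .
\]
At $a=0$ we have $\cos^2\theta=\frac12\sin^2\iota\,(1+\cos\sigma)$ and $q_r=\chi+\pi+O(\varsigma+1/R)$. Averaging at fixed $\psi$ gives
\begin{equation}
\partial_\psi^2v_0\simeq-\frac{a^2e\sin^2\iota}{4\Upsilon_\theta p^4}\left(4+\frac{45}{16}e^2-\frac{e^4}{32}\right)\cos\psi .
\end{equation}
At $\psi=0$ and $\psi=\pi$ the relative error is $O(\varsigma+1/R)$, plus $O(a)$ at fixed $R$. It is uniform down to $e=0$, because $v_0$ is smooth in $z$. The polynomial in parentheses is at least 4, so the second condition holds along the whole track.

Finally, extend Eq.~\eqref{design} to a smooth positive $A_5$ on $r\ge1$ that equals 1 at large $r$. Approximate $r^2(A_5-1)$ by a polynomial in $1/r$, in the $C^4$ norm on $0\le1/r\le1$. Then take $a\ne0$ small enough. All the conditions used are strict inequalities on a compact set, so they survive both steps. Statement (ii) now gives the claim.

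These metrics are far from Kerr, and we do not propose them as astrophysical models. They show that the excitation obeys no general bound below $e=1$.

\section{Gravitational-wave observables}

A bound orbit radiates at the frequencies $j_\phi\Omega_\phi+j_\theta\Omega_\theta+j_r\Omega_r$, with integer coefficients. After a jump, the lines with $j_r=\pm1$ have amplitudes $O(e_{\rm out})$ and drift away from those of the spherical orbit. In case (i) their size relative to the main line scales as $|a_Q|^{1/3}$ and is independent of the mass ratio.

A locked inspiral behaves differently. Its resonant phase $\psi$ stays bounded, so each radial sideband coincides with the polar harmonic of index $j_\theta+2j_r$. The spectrum has only two independent frequencies, as for a spherical orbit, while its amplitudes are those of an orbit of finite eccentricity. This lasts for $O(1/\eta)$ cycles, which is a finite fraction of the strong-field inspiral.

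\section{Conclusions}

Reference \cite{EDAK} showed numerically that spherical EMRIs around non-Kerr BHs acquire eccentricity at $\Omega_r/\Omega_\theta=2$. We have derived the size of this jump for a general self-force, in Eqs.~\eqref{fast} and \eqref{ec}. We have also shown that a jump is not the only outcome. When $\alpha B<0$ and $|a_Q|\gg\eta^{3/4}$, a spherical inspiral locks to the resonance, and its eccentricity stays finite as both small parameters vanish. Around suitable Johannsen BHs it comes arbitrarily close to one.

These results are asymptotic, and they assume a self-force that is a smooth function on phase space. The background must deviate enough from Kerr for the resonance to exist; only the breaking of integrability is taken to be weak. We have not treated the borderline $|a_Q|\sim\eta^{3/4}$, nor arrivals with $e_{\rm in}>e_c$, for which capture is expected to be probabilistic \cite{BG}. For the BH of Ref.~\cite{EDAK} we have established the onset of locking but not the point where it ends. Finding that point requires integrating Eq.~\eqref{track} with a flux model until regularity fails. Only the fluxes of $E$ and $L_z$ are needed, because the resonance condition fixes $Q$.

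\appendix

\section{Removal of the fast phase}\label{app:nf}

We use the standard normal-form iteration \cite{AKN}. The unperturbed vector field is $\mathcal X=\Omega\,\partial_\psi$, which is smooth at $z=0$. A perturbation $\mathcal Y$ with zero $\sigma$-mean is removed by the flow of a periodic field $\mathcal S$ that solves
\begin{equation}\label{hom}
\partial_\sigma\mathcal S+[\mathcal X,\mathcal S]=\mathcal Y .
\end{equation}
The new terms are brackets of $\mathcal S$ with the perturbation. We give $\eps$ and $\eta$ weight 2, and either $z$ or $\Omega$ weight 1. A derivative lowers the weight by at most one, so the new terms have higher weight than $\mathcal Y$. It therefore suffices to solve Eq.~\eqref{hom} up to terms of higher weight. Fix an integer $N$.

(a) Give $z$ and $\bar z$ weight 1. Consider monomial fields of degree at most $N$, multiplied by $e^{ij\sigma}$ with $j\ne0$. On these, the left-hand side of Eq.~\eqref{hom} is triangular with respect to the degree. Its diagonal entries are $i(j+l\delta)$ with $|l|\le N+1$. They are bounded away from zero for $|\delta|\le1/(N+2)$. Finitely many steps leave a remainder $O[(|z|+\sqrt{|\eps|+\eta})^N]$.

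(b) Give $\Omega$ weight 1 and solve only $\partial_\sigma\mathcal S=\mathcal Y$, with $\avg{\mathcal S}=0$. What is left is
\[
[\mathcal X,\mathcal S]=\Omega[\partial_\psi,\mathcal S]-(\mathcal S\Omega)\partial_\psi .
\]
The first term has higher weight. The second has zero mean and is parallel to $\partial_\psi$. Since $\partial_\psi\Omega=0$, removing it in the same way leaves only terms of higher weight. Finitely many steps leave a remainder $O[(|\Omega|+\sqrt{|\eps|+\eta})^N]$, with no smallness condition on $z$.

In both versions we first treat the system with $\eta=0$, using Hamiltonian fields $\mathcal S$ at fixed $c$. We then treat the rest with fields proportional to $\eta$. This gives the structure of Eq.~\eqref{nf}. The left-hand side of Eq.~\eqref{hom} preserves zero mean, so the first-order averages are unchanged. Thus $v=v_0+O(\eps)$, while $f-f_0$ and $\gamma-\gamma_0$ are $O(|\eps|+\eta)$.

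We use (b) in the locked phase, where $\Omega=O(|\eps|^{1/2})$, and (a) elsewhere. The two sets of variables differ by $O(|\eps|+\eta)\ll z_*$, which does not affect the matching. The remainder is $O(\eta^3)$ for $N=12$ in Sec.~\ref{sec:fast} and for $N\ge9n$ in Sec.~\ref{sec:slow}.

\section{Evolution outside the resonance layer}\label{app:out}

Define
\[
I=\frac1\delta\left\{H+2\eta\,{\rm Re}\left[\bar zf(0,c)\right]\right\}.
\]
The expression in braces generates the equation for $z$ up to $O(\eta|z|)$ and the negligible remainder. Suppose that $|z|\le C_0z_*$. Since $z_*^2=O(\delta_*)$ and $|\eps|+\eta=z_*\delta_*$, we have
\begin{align*}
I&=J+O(z_*^2\delta_*/|\delta|),\\
\partial_zI&=\bar z+O(z_*\delta_*/|\delta|),\\
\partial_cI&=O(z_*^2\delta_*/\delta^2).
\end{align*}
The Hamiltonian part of the flow conserves $I$, and so
\[
\frac{dI}{ds}=O(J)+O(z_*^2\delta_*/\delta^2).
\]
Near $c_0$ we have $|d\delta/ds|\ge|\alpha|/2$. The second term therefore integrates to $O(z_*^2/\Lambda)$ over $|\delta|\ge\Lambda\delta_*$. Gronwall's inequality, applied in both directions of time, gives Eq.~\eqref{out}. The constant in $O(J)$ does not depend on $C_0$. The assumed bound on $z$ thus persists if $C_0$, and then $\Lambda$, are chosen large enough.

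\section{Evaluation of the coefficients}\label{app:num}

Given $r_0$ and $\mathcal K$, the conditions $U=\mathcal K$ and $U'=0$ say that $P$ and $\sqrt{\Delta(\mathcal K+r^2+\epsilon_3/r)}$ have the same value and slope at $r_0$. These are two linear equations for $E$ and $L_z$. The values of $\mathcal K$ in Table \ref{tab} give $\nu=2.000$, and the entries down to $B$ follow by substitution.

In Eq.~\eqref{G}, $\cos^2\theta=y_-\,{\rm sn}^2[\mathsf K(1-\sigma/\pi)]$. The integrand is analytic and periodic, and six equally spaced points suffice for the digits shown. For $r_0=2.3$, the values of $\partial_r[\mathcal T^2/(2r\mathcal D^2)]$ at $\sigma=0,\pi/3,2\pi/3,\pi$ are $-2.663$, $-3.075$, $-4.346$ and $-5.369$. They give $|U_2|G=0.663$.

The derivatives of $\nu$ at $r_0=2.3$ were obtained by differencing Eq.~\eqref{freq}. At that radius $\nu=2.035$ for $\iota=1.120$. The resonant inclination is $1.118$, $1.130$ and $1.136$ at $r_0=2.25$, $2.3$ and $2.4$.

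Equation \eqref{twist} admits an exact check. Take $a=0$, with $a_{52}=900$ as the only deformation. The orbit $r_0=10$ is then resonant, and Eq.~\eqref{twist} gives $Br_0^2=-237/1600$. Expanding Eq.~\eqref{nu0} to order $e^2$ at fixed energy gives the same value.

\end{document}
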